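# Covariation, correlation and round-off error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two prices follow a continuous Itô process with stochastic volatility and leverage. They are observed at frequency $n$ after rounding to grids of sizes $\alpha_1\ge\alpha_2\ge0$. Put $r_i=\alpha_i\vee n^{-1/2}$. For all vanishing tick sizes, we prove that the minimax rate is $r_1$ for the integrated covariation and
$$r_1r_2\vee\sqrt{r_1r_2/\log(e+nr_2^2)}$$
for the correlation. On a coarse grid, correlation can therefore be estimated strictly faster than covariation. It remains estimable when the larger tick is fixed. One explicit estimator, free of tuning parameters, attains the rate in every regime. We also obtain a feasible central limit theorem and treat time-varying correlation. The lower bounds hold in any dimension and follow from an energy inequality for the backward heat equation.

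*Keywords:* correlation; high frequency data; integrated covariation; microstructure noise; minimax rate; planar Brownian motion; round-off error

## 1. Introduction

Hedging and portfolio selection depend on how prices move together, and intraday records are a major source of information on this. Suppose that two efficient prices satisfy
$$dX^i_t=a^i_t\,dt+\sigma^i_t\,dW^i_t,\qquad d\langle W^1,W^2\rangle_t=\rho_t\,dt. \tag{1}$$
The objects of interest are the integrated covariation $\int_0^1\sigma^1_t\sigma^2_t\rho_t\,dt$ and the correlation $\rho$. From exact observations at the times $k/n$, realized covariance and realized correlation converge at the rate $n^{-1/2}$ [1]. Under additive noise of fixed size, the optimal rate for the covariation matrix is $n^{-1/4}$ [2].

Market prices, however, lie on a grid, and a rounding error is a deterministic function of the price. For one asset with tick $\alpha_n\to0$, this model was introduced by Delattre and Jacod [5] and developed by Delattre [4]. Rosenbaum [14] estimated the integrated volatility of a scalar diffusion at the rate $\alpha_n\vee n^{-1/2}$. Bias corrections for realized volatility are given by Li and Mykland [8], and rounding combined with random noise is treated by Li, Zhang and Li [9].

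Much less is known for two assets. The distortion of empirical correlations by the tick is analysed by Münnix, Schäfer and Guhr [10] and documented by Hansen and Luo [6]. Robert and Rosenbaum [13] estimate covariation in a different model, in which efficient prices can be recovered at certain endogenous times. We know of no optimal rate for two assets under pure rounding.

This paper determines these rates. The covariation inherits the worse of the two univariate rates. The correlation does not, as the following special cases show.

| Ticks | Covariation | Correlation |
|---|---|---|
| $\alpha_1,\alpha_2=O(n^{-1/2})$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $\alpha_1=\alpha_2=n^{-\gamma}$, $0<\gamma<1/2$ | $n^{-\gamma}$ | $n^{-\gamma}/\sqrt{\log n}$ |
| $\alpha_1=\alpha_2=\alpha_n\to0$, $\alpha_n\ge(\log n)^{-1/2}$ | $\alpha_n$ | $\alpha_n^2$ |
| $\alpha_1$ fixed, $\alpha_2=O(n^{-1/2})$ | not estimable | $n^{-1/4}$ |

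The additional information is produced when the planar path passes close to a corner of the grid.

## 2. Model and results

### 2.1. Description of the model

Let $X=(X^1,X^2)$ satisfy (1) on a filtered probability space, with an arbitrary initial value. Write $v_t=(\sigma^1_t,\sigma^2_t,\rho_t)$. We observe
$$Y^i_{k/n}=\alpha_i\lfloor X^i_{k/n}/\alpha_i\rfloor,\qquad k=0,\dots,n,\quad i=1,2. \tag{2}$$
The ticks may depend on $n$ and satisfy $1\ge\alpha_1\ge\alpha_2\ge0$. A zero tick means that there is no rounding.

**Assumption A.** The drift $a$ is locally bounded. The process $v$ is a continuous semimartingale with values in $(0,\infty)^2\times(-1,1)$. Its finite variation part and its quadratic variation have locally bounded densities with respect to $dt$.

The dependence between $v$ and $W$ is unrestricted. We denote by $\mathcal C(K)$ the class of models in which $a$ and these densities are bounded by $K$, $1/K\le\sigma^i\le K$ and $|\rho|\le1-1/K$.

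**Assumption B.** We have $\alpha_2\to0$, and either (B1) $\alpha_1\to0$, or (B2) $\alpha_1=\alpha>0$ is fixed.

Under B1, set $\ell_t=t$. Under B2, set
$$\ell_t=\alpha\sum_{k\in\mathbb Z}\int_0^t(\sigma^1_s)^{-2}\,d\mathsf L^{k\alpha}_s,$$
where $\mathsf L$ is the local time of $X^1$. In that case $\{\ell_1>0\}$ is almost surely the event that $X^1$ reaches its grid. Finally, put
$$r_i=\alpha_i\vee n^{-1/2},\qquad \varepsilon=r_1r_2,\qquad L=1+\lfloor\log_2(nr_2^2)\rfloor,\qquad \delta_n=\varepsilon\vee\sqrt{\varepsilon/L}. \tag{3}$$

### 2.2. The estimator

For $0\le j<L$, let $h_j=2^{L-1-j}/n$. These lags decrease from $h_0\in(r_2^2/2,r_2^2]$ to $1/n$. Let $\mathcal D_j$ be the family of intervals $[kh_j,(k+1)h_j]$ contained in $[h_0,1]$. Writing $\Delta_I$ for the increment over $I$, define
$$A_n=\sum_{j<L}\sum_{I\in\mathcal D_j}\Delta_IY^1\Delta_IY^2,\qquad B_n=\sum_{j<L}\sum_{I\in\mathcal D_j}|\Delta_IY^1\Delta_IY^2|.$$
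For two standard Gaussian variables with correlation $\rho$, the mean of the absolute product is
$$m(\rho)=\frac2\pi\Big(\sqrt{1-\rho^2}+\rho\arcsin\rho\Big).$$
Let $\psi(\rho)=\rho/m(\rho)$. Since $\psi'=2\sqrt{1-\rho^2}/(\pi m^2)$, this is an increasing bijection of $[-1,1]$, and its inverse is smooth on $(-1,1)$. The estimator is
$$\hat\rho_n=\psi^{-1}(A_n/B_n).$$

Let $\rho_I$ be the value of $\rho$ at the right end of $I$. Define $\bar\rho_n$ by
$$\psi(\bar\rho_n)=\frac1{B_n}\sum_{j<L}\sum_{I\in\mathcal D_j}\psi(\rho_I)\,|\Delta_IY^1\Delta_IY^2|.$$
If $B_n=0$, take $\hat\rho_n=0$ and $\bar\rho_n=\rho_1$. Thus $\bar\rho_n$ is an average of the spot correlation with observable weights. When the correlation is constant, $\bar\rho_n=\rho$.

### 2.3. Optimal rates

The first two theorems form our main result.

**Theorem 1 (Upper bound).** *Under Assumptions A and B, the sequence $\delta_n^{-1}(\hat\rho_n-\bar\rho_n)$ is tight on $\{\ell_1>0\}$. Under B1, moreover,*
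$$\lim_{M\to\infty}\limsup_n\ \sup_{\mathcal C(K)}\mathbb P\big(|\hat\rho_n-\bar\rho_n|>M\delta_n\big)=0.$$

For the lower bounds, let $X$ be a Brownian motion in $\mathbb R^d$, $d\ge2$, with positive definite covariance $\Sigma$ and with $X_0$ uniform on $[0,1]^d$. Let $P^n_\Sigma$ be the joint law of $X_0$, the sample (2), and the exact values of the other $d-2$ coordinates at the times $k/n$.

Let $\Sigma[\theta]$ be obtained from $\Sigma$ by adding $\theta$ to the correlation of the first two coordinates. Let $\Sigma_i[\theta]$ be obtained by multiplying the $i$th volatility by $e^\theta$, all correlations being unchanged.

**Theorem 2 (Lower bounds).** *For every $\Sigma$ and $\beta>0$ there is $c>0$ such that, for all $n$ and all ticks:*

(i) $\|P^n_{\Sigma[\theta]}-P^n_\Sigma\|_{TV}\le\beta$ *if* $|\theta|\le c\,\delta_n$;

(ii) $\|P^n_{\Sigma_i[\theta]}-P^n_\Sigma\|_{TV}\le\beta$ *if* $|\theta|\le c\,r_i$, *for* $i=1,2$.

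By (i), no estimator improves on $\delta_n$, even when the volatilities are constant and known. By (ii), no estimator of a nonzero covariation improves on $r_1$, even when the correlation is known. This last rate is attained by subsampling.

**Theorem 3 (Integrated covariation).** *Let $h=\lfloor nr_1^2\rfloor/n$. For all $n$, all ticks and all models in $\mathcal C(K)$,*
$$\mathbb E\Big|\sum_{1\le k\le1/h}(Y^1_{kh}-Y^1_{(k-1)h})(Y^2_{kh}-Y^2_{(k-1)h})-\int_0^1\sigma^1_t\sigma^2_t\rho_t\,dt\Big|\le C_K\,r_1.$$

### 2.4. Integrated correlation

Let $H=h_0\lceil r_2^{-5/4}\rceil$. Cut $[0,1]$ into blocks of length $H$ and merge the remainder with the last block. Let $H_k$ be the length of the $k$th block. Let $\hat\rho^{(k)}$ be the estimator computed from the intervals $I$ contained in it.

**Theorem 4 (Integrated correlation).** *Suppose that Assumption A holds and that the martingale part of $\rho$ vanishes. Suppose that $r_1=O(r_2)$ and $r_1=O(n^{-\gamma})$ for some $\gamma>0$. Then*
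$$\sum_kH_k\hat\rho^{(k)}-\int_0^1\rho_t\,dt=O_{\mathbb P}(\delta_n).$$

### 2.5. Convergence in law

The next result uses a universal continuous function $w:(-1,1)\to(0,\infty)$, defined by Gaussian integrals in (17) below.

**Theorem 5 (Convergence in law).** *Suppose that Assumptions A and B hold, that $L\to\infty$ and that $\varepsilon L\to0$. Then, stably in law on $\{\ell_1>0\}$,*
$$\delta_n^{-1}\big(\psi(\hat\rho_n)-\psi(\bar\rho_n)\big)\longrightarrow\frac{\big(\int_0^1\sigma^1_t\sigma^2_t\,w(\rho_t)\,d\ell_t\big)^{1/2}}{\int_0^1\sigma^1_t\sigma^2_t\,m(\rho_t)\,d\ell_t}\,\mathcal N,$$
*where $\mathcal N$ is standard Gaussian and independent of $\mathcal F$. If $\rho$ is constant, then in the same sense*
$$\Big(\frac{B_n\,m(\hat\rho_n)}{\alpha_1\alpha_2\,w(\hat\rho_n)}\Big)^{1/2}\psi'(\hat\rho_n)\,(\hat\rho_n-\rho)\longrightarrow\mathcal N.$$

## 3. Discussion

### 3.1. Comments on the results

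• Under Assumption B, $\delta_n=o(r_1)$ as soon as $\alpha_1\sqrt n\to\infty$. The correlation is then estimated more accurately than the covariation, or the volatility of the first asset, can be.

• One vanishing tick is enough for consistency. Conversely, if both ticks are fixed and positive, Theorem 2(i) rules out any consistent estimator.

• For $d$ assets, the estimators apply to each pair. Theorem 2 shows that the other assets cannot improve the rates. This settles the rate of every off-diagonal entry of the covariation and correlation matrices.

• The confidence interval of Theorem 5 needs no estimate of the volatilities. Its width depends only on $\hat\rho_n$ and on $B_n/(\alpha_1\alpha_2)$, which counts simultaneous price moves.

• Several ingredients are borrowed. Absolute increments are used under rounding in [14]. Products of returns are split according to their signs in [3], and sign-based correlation estimators are studied in [6]. Sampling frequencies are combined in [16]. Proposition 1 is a multiscale form of the martingale decompositions of [4, 5, 14]. Lemma 1 is a parametrix argument, and Lemma 4 is an inequality of Caccioppoli type.

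• We do not determine the efficient constant. We give no limit law when $L$ is bounded or $\varepsilon L\not\to0$. If $\rho$ has a martingale part, we reach the rate $\delta_n$ only for the weighted average $\bar\rho_n$.

### 3.2. Intuition for the results and important ideas

This subsection is heuristic and is not used in the proofs.

Near a corner of the grid, the data tell us which of four quadrants contains $X$. This information is unchanged by a dilation of either axis, so it says nothing about the volatilities. It does depend on $\rho$. Indeed, in coordinates where $X$ is isotropic, the quadrants are sectors with angles $\arccos(\pm\rho)$.

The picture is the same at all distances from the corner. The information on $\rho$ therefore accumulates like
$$\int_0^1\frac{dt}{\operatorname{dist}(X_t,\text{corners})^2+1/n},$$
which is the clock governing Brownian windings [11, 15].

The path makes about $1/\varepsilon$ approaches to corners. An approach descends through $k$ dyadic scales with probability about $1/k$, and then contributes about $k^2$. Sampling limits the depth to $L$, so the mean information is of order $L/\varepsilon$. If $L>1/\varepsilon$, this mean comes from rare events. The deepest approach then has depth about $1/\varepsilon$, and the information is of order $\varepsilon^{-2}$. In both cases it is of order $\delta_n^{-2}$.

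## 4. Proofs

### 4.1. Preliminaries

*4.1.1. Localization and comparison with Brownian motion*

By the usual localization, which stops $v$ and the drift, it is enough to prove Theorems 1, 4 and 5 in $\mathcal C(K)$. We extend the model to $[0,2]$ with $v$ frozen and no drift. Constants $C$ do not depend on $n$, on the ticks or on the model in $\mathcal C(K)$.

Let $c(v)$ be the covariance matrix associated with $v$. Let $p^v_u$, $P^v_u$ and $E^v_x$ be the kernel, semigroup and expectation of a Brownian motion $Z$ with this covariance. Let $q_u$, $Q_u$ and $E^*_x$ be the same objects for the covariance $4K^2\,\mathrm{Id}$. Then
$$|\partial_v^l\nabla^kp^v_u|\le Cu^{-k/2}q_u,\qquad l\le2,\ k\le3. \tag{4}$$

**Lemma 1.** *Let $t$ be a stopping time and $0\le u_1\le\dots\le u_p\le T$, with $p\le3$ and $t+T\le2$. For every Borel $\phi^*\ge0$,*
$$\mathbb E[\phi^*(X_{t+u_1},\dots,X_{t+u_p})\mid\mathcal F_t]\le C\,E^*_{X_t}\phi^*(Z_{u_1},\dots,Z_{u_p}). \tag{5}$$
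*If $\phi(x_1,\dots,x_p,v)$ is Borel, $C^2$ in $v$, and $|\partial^l_v\phi|\le\phi^*$ for $l\le2$, then*
$$\big|\mathbb E[\phi(X_{t+u_1},\dots,X_{t+u_p},v_{t+u_p})\mid\mathcal F_t]-E^{v_t}_{X_t}\phi(Z_{u_1},\dots,Z_{u_p},v_t)\big|\le C\sqrt T\,E^*_{X_t}\phi^* \tag{6}$$
*whenever the right side is finite.*

**Proof.** Shift time so that $t=0$ and argue conditionally on $\mathcal F_0$. First take $p=1$ and bounded continuous functions. Apply Itô's formula to $P^{v_s}_{u-s}\phi(\cdot,v_s)(X_s)$. The time derivative cancels the second derivatives in $x$. Each remaining drift term contains at most one derivative in $x$. By (4),
$$\big|\mathbb E\phi(X_u,v_u)-P^{v_0}_u\phi(\cdot,v_0)(X_0)\big|\le C\int_0^u(u-s)^{-1/2}f(s)\,ds,\qquad f(s)=\mathbb E\,Q_{u-s}\phi^*(X_s).$$
The same inequality, applied at time $s$ to the function $Q_{u-s}\phi^*$, gives
$$f(s)\le CQ_u\phi^*(X_0)+C\int_0^s(s-s')^{-1/2}f(s')\,ds'.$$
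Iteration yields $f\le CQ_u\phi^*(X_0)$, which proves both claims. Inequality (5) extends to Borel functions and shows that $X_u$ has a density. Then (6) extends by truncation and mollification in $x$.

For $p>1$, condition successively from the last time to the first. By (4), integrating out the last variable preserves the hypothesis, with $\phi^*$ replaced by $C$ times its $Q$-average. □

*4.1.2. Decomposition over the corners*

Let $\mu_i=\alpha_i\sum_k\delta_{k\alpha_i}$, or Lebesgue measure if $\alpha_i=0$. Put $\mu=\mu_1\otimes\mu_2$. We call its support $\mathbb G$ the set of corners. A function is periodic if it is invariant under $\mathbb G$, and $\langle G\rangle$ denotes the mean of such a function. The mean of $\int f(\cdot-z)\mu(dz)$ is $\int f$. Comparing Gaussian sums with integrals gives, for periodic $G\ge0$,
$$Q_uG\le C\langle G\rangle\prod_{i=1,2}(1+\alpha_i/\sqrt u). \tag{7}$$
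Put $\varpi(s)=1+r_1/\sqrt s$, so that $\int_0^2\varpi\le C$. By (5) and (7), $\mathbb EG(X_s)\le C\varpi(s)\langle G\rangle$ for $s\ge h_0$.

For $x\in\mathbb R^2$, let $O(x)$ be the quadrant opposite to that of $x$, zero being counted as positive. Let $\mathrm s(x)$ be the product of the signs of $x_1$ and $x_2$. Define
$$\lambda_\rho(x,y)=(\mathrm s(x)-\psi(\rho))\,1_{O(x)}(y).$$
An increment of $Y^i$ is the signed $\mu_i$-measure of the interval between the two values of $X^i$. Hence, for $I=[t,t+h]$,
$$\Delta_IY^1\Delta_IY^2-\psi(\rho)|\Delta_IY^1\Delta_IY^2|=\int\lambda_\rho(X_t-z,X_{t+h}-z)\,\mu(dz). \tag{8}$$
The two terms on the left correspond separately to the kernels $\mathrm s(x)1_{O(x)}(y)$ and $1_{O(x)}(y)$. These kernels are invariant under dilations of each axis. Also, $y\in O(x)$ implies $|x|\vee|y|\le|y-x|$.

Let $g_v(x)=E^v_x\lambda_\rho(x,Z_1)$. It is even almost everywhere, and (8) with Lebesgue measure gives
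$$\int g_v=\sigma^1\sigma^2\big(\rho-\psi(\rho)m(\rho)\big)=0.$$
Thus $g_v$ and its $v$-derivatives have vanishing moments of orders $0$ and $1$. They have Gaussian decay, and so do their gradients inside each quadrant.

### 4.2. The multiscale martingale

Fix $h_0\le s_0<s_1\le1$ with $s_0\in h_0\mathbb N$, and put $\mathsf p=\int_{s_0}^{s_1}\varpi$. Let
$$S_j=\sum_{I\in\mathcal D_j,\ I\subset[s_0,s_1]}\big(\Delta_IY^1\Delta_IY^2-\psi(\rho_I)|\Delta_IY^1\Delta_IY^2|\big).$$

**Proposition 1.** *We have $S_j=M_j+R_j$, where $M_j=\int_{s_0}^{s_1}\sum_iD^i_j(s)\sigma^i_s\,dW^i_s$ and*
$$\mathbb E\int|D_j||D_k|\,ds\le C\varepsilon\mathsf p\,2^{-|j-k|/4},\qquad \mathbb E\int|D_j|\,ds\le C\mathsf p\sqrt{h_j}, \tag{9}$$
$$\sum_j\mathbb E|R_j|\le C\big(r_2^2\log(e/r_2)\,\varpi(s_0)+r_2\mathsf p+\sqrt{r_2\varepsilon\mathsf p}\,\big). \tag{10}$$
*In particular, for $[s_0,s_1]=[h_0,1]$ we have $\sum_j\mathbb E|R_j|\le C\sqrt\varepsilon$ and $\mathbb E|\sum_{j<k}S_j|\le C\sqrt{\varepsilon k}$ for $1\le k\le L$.*

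### 4.3. Proof of Proposition 1

*4.3.1. The decomposition*

Write $h=h_j$. For a time $s$ in one of the intervals of the sum, let $\underline s=h\lfloor s/h\rfloor$ and $\tau_j=(\underline s+h-s)/h\in(0,1]$. Define
$$\Gamma(\tau,x',x,v)=P^v_\tau\lambda_\rho(x',\cdot)(x)+\sum_{k\ge0}P^v_{\tau+k}g_v(x),$$
where the sum has one term for each later interval of $S_j$. Set
$$\Psi_j(s,x,v)=\int\Gamma\Big(\tau_j,\frac{X_{\underline s}-z}{\sqrt h},\frac{x-z}{\sqrt h},v\Big)\mu(dz),$$
and $\Psi_j=0$ after the last interval. This is the expected sum of the unfinished terms when the coefficients are frozen at $v$. Between multiples of $h$, it solves $\partial_s\Psi_j+\frac12c(v):\nabla^2\Psi_j=0$.

At each multiple of $h$, almost surely $X-z$ is off the axes for $\mu$-almost every $z$. By (8), the sum of $\Psi_j(s,X_s,v_s)$ and the finished terms of $S_j$ is therefore continuous in $s$. Itô's formula gives
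$$S_j=\Psi_j(s_0)+\int\nabla\Psi_j\,dX+\int\partial_v\Psi_j\,dv+\int\partial_v\nabla\Psi_j\,d\langle X,v\rangle+\frac12\int\partial_v^2\Psi_j\,d\langle v\rangle,$$
everything being evaluated at $(s,X_s,v_s)$. The bounds below justify the formula up to the ends of the intervals. We take $D_j=\nabla\Psi_j$.

*4.3.2. Pointwise bounds*

Let $\omega(y)=|y|^{-1/4}(1+|y|)^{-1}$ and $\bar\omega(x)=\omega(x_1)\omega(x_2)$. We claim that, for $l\le2$,
$$|\partial_v^l\nabla\Gamma|+h^{1/4}|\partial_v^l\Gamma|\le C\tau^{-3/8}(1+|x-x'|)^3\,\bar\omega(x). \tag{11}$$

For $u\ge1$, expand the Gaussian kernel to second order and use the vanishing moments of $g_v$. This gives
$$|\partial_v^l\nabla^kP^v_ug_v(x)|\le Cu^{-2-k/2}(1+|x|/\sqrt u)^{-6},\qquad k=0,1. \tag{12}$$
Only values $u\le1/h$ occur, so $h^{1/4}u^{-2}\le u^{-9/4}$. Moreover
$$\sum_{u\in\tau+\{1,2,\dots\}}u^{-9/4}(1+|x|/\sqrt u)^{-6}\le C(1+|x|)^{-5/2}\le C\bar\omega(x).$$
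This deals with the terms $k\ge1$ of $\Gamma$.

The two other terms have the form $P^v_\tau G(x)$, with $G=g_v$ or $G=\lambda_\rho(x',\cdot)$. Put
$$b(y)=(1+|x-x'|)^3(1+|x|)^{-3}(1+|y-x|)^3.$$
If $y\in O(x')$, then $|x|\le2|y-x|+|x-x'|$. Hence, in both cases, $|G(y)|\le Cb(y)$. Next, $y$ can lie outside the quadrant of $x$ only if $|y-x|\ge\min_i|x_i|$. Therefore
$$|G(y)-G(x)|\le Cb(y)\,|y-x|^{1/4}\big(1+\max_i|x_i|^{-1/4}\big).$$
The $v$-derivatives of $G$ obey the same bounds. Since $\int\partial_v^l\nabla p^v_\tau=0$, we may subtract $G(x)$ when computing the gradient. Using (4) and $(1+|x|)^{-3}(1+\max_i|x_i|^{-1/4})\le C\bar\omega(x)$, we obtain (11).

Now put
$$\Xi_j=\Big(1+\frac{|X_s-X_{\underline s}|}{\sqrt{h_j}}\Big)^3,\qquad U_j(x)=\int\bar\omega\Big(\frac{x-z}{\sqrt{h_j}}\Big)\mu(dz).$$
Then (11) gives
$$h_j^{1/2}|\partial_v^l\nabla\Psi_j|+h_j^{1/4}|\partial_v^l\Psi_j|\le C\tau_j^{-3/8}\,\Xi_j\,U_j(X_s).$$

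*4.3.3. Expectations*

Clearly $\langle U_j\rangle=Ch_j$. Let $d_i(y)$ be the distance from $y$ to the support of $\mu_i$. For an even function $f\ge0$ that is nonincreasing on $(0,\infty)$,
$$\int f\Big(\frac{y-z}{\sqrt h}\Big)\mu_i(dz)\le\sqrt h\,\|f\|_1+2\alpha_if\Big(\frac{d_i(y)}{\sqrt h}\Big). \tag{13}$$
The function $U_j$ is a product of two such integrals. If $h_j\le h_k$, the mean of the product of the $i$th factors of $U_j$ and $U_k$ is at most
$$C\sqrt{h_jh_k}+C\alpha_i\int\omega(y/\sqrt{h_j})\,|y/\sqrt{h_k}|^{-1/4}dy\le Cr_i\sqrt{h_j}\,(h_k/h_j)^{1/8}.$$
Thus $\langle U_jU_k\rangle\le C\varepsilon h_j(h_k/h_j)^{1/4}$.

Apply (5) at $s$ and at the two times $\underline s$ belonging to the scales $j$ and $k$. The factors $\Xi_j,\Xi_k$ are bounded by polynomials in the normalized Gaussian increments. They are absorbed by doubling the variance of $Q$. With (7), this yields
$$\mathbb E[\Xi_jU_j(X_s)]\le C\varpi(s)h_j,\qquad \mathbb E[\Xi_j\Xi_kU_jU_k(X_s)]\le C\varpi(s)\,\varepsilon h_j(h_k/h_j)^{1/4}.$$
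The function $\varpi$ varies by a bounded factor on each interval, so $\int\tau_j^{-3/4}\varpi\le C\mathsf p$. The Cauchy–Schwarz inequality in $s$ now gives (9).

The finite variation terms in $R_j$ have $L^1$ norm at most $C\mathsf p\sqrt{h_j}$. The integral against the martingale part of $v$ has $L^2$ norm at most $Ch_j^{1/4}\sqrt{\varepsilon\mathsf p}$. Finally, integrating (12) in $x$ and summing over $u\le1/h_j$ gives $\mathbb E|\Psi_j(s_0)|\le Ch_j\log(e/h_j)\varpi(s_0)$. Summing over $j$ proves (10). □

### 4.4. Proof of Theorem 1

*4.4.1. Technical lemmas*

Let $\Pi_T(x,v)=\int p^v_T(x-z)\mu(dz)$. Take $T=r_1$ under B1 and $T=r_2$ under B2. For continuous $f$, put
$$\Lambda_t(f)=\int_0^tf(v_s)\Pi_T(X_s,v_s)\,ds.$$
Then $\Lambda_t(f)\to\int_0^tf(v_s)\,d\ell_s$ almost surely. Under B1, this holds because $\Pi_T\to1$ uniformly, by Poisson summation. Under B2, Poisson summation in $z_2$ shows that $\Pi_T(x,v)$ is uniformly equivalent to $\alpha\sum_k\varphi(x_1-k\alpha)$, where $\varphi$ is the centred Gaussian density with variance $T(\sigma^1)^2$. The claim then follows from the occupation formula and the joint continuity of local time [12, Chapter VI].

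Let $0=u_1\le\dots\le u_p\le1$ with $p\le3$. Let $\phi$ be Borel, $C^2$ in $v$, and such that
$$|\partial_v^l\phi|\le C(1+|x_1|)^{-4}\prod_{i<p}(1+|x_{i+1}-x_i|)^4,\qquad l\le2.$$
For $I=[t,t+h]\in\mathcal D_j$, define
$$\zeta_I=\int\phi\Big(\frac{X_{t+u_1h}-z}{\sqrt h},\dots,\frac{X_{t+u_ph}-z}{\sqrt h},v_{t+u_ph}\Big)\mu(dz),\qquad \bar\phi(v)=\int E^v_x\phi(Z_{u_1},\dots,Z_{u_p},v)\,dx.$$

**Lemma 2 (Law of large numbers at one scale).**

(i) *Under Assumption B, uniformly in $j$, in $t\le1$, in the $u_i$ and over $\mathcal C(K)$,*
$$\mathbb E\Big|\sum_{I\in\mathcal D_j,\ I\subset[0,t]}\zeta_I-\Lambda_t(\bar\phi)\Big|\le C\sqrt{\varepsilon j}+o(1).$$

(ii) *Under the tick conditions of Theorem 4, let $T=r_1^2\log^2r_1$. For large $n$ and $0\le t-s\le2H$,*
$$\Big\|\sum_{I\in\mathcal D_j,\ I\subset[s,t]}\zeta_I-\int_s^t\bar\phi(v_u)\,du\Big\|_2\le C\sqrt{TH}.$$

**Proof.** In both cases $T\ge r_2^2\ge h$. For $I=[t,t+h]$ and $s\le t$, (5), (7) and (13) give
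$$\mathbb E[|\zeta_I|\mid\mathcal F_s]\le Ch\prod_i\Big(1+\frac{\alpha_i}{\sqrt{t-s+h}}\Big),\qquad \mathbb E\zeta_I^2\le C\varepsilon h\varpi(t).$$
Hence the sum of $\mathbb E|\zeta_I\zeta_{I'}|$, over the intervals $I'$ starting in $[t,t+2T]$, is at most $Ch\varpi(t)\gamma_j$, where
$$\gamma_j=T+r_1\sqrt T+\varepsilon\log(eT/h).$$

For $t\ge2T$, let $\tilde\zeta_I=\mathbb E[\zeta_I\mid\mathcal F_{t-T}]$. It is bounded by $Ch(1+r_1/\sqrt T)$. The variables $\zeta_I-\tilde\zeta_I$ are orthogonal when their starting times differ by more than $2T$. For any family of these intervals, therefore,
$$\mathbb E\Big|\sum_I(\zeta_I-\tilde\zeta_I)\Big|^2\le C\gamma_j\sum_Ih\varpi(t). \tag{14}$$
By (6),
$$\tilde\zeta_I=h\int\Pi_T(X_{t-T}-\sqrt h\,y,v_{t-T})\,E_y^{v_{t-T}}\phi\,dy+\text{error}.$$
The error is at most $C\sqrt T\,Q_TG(X_{t-T})$, where $G\geq 0$ is periodic with mean $Ch$.

For (i), the errors sum to $O(\sqrt T)$ in $L^1$. Time intervals of length $O(T)$ at either end also contribute $O(\sqrt T)$. By (4), $\sqrt T|\nabla\Pi_T|+|\partial_v\Pi_T|$ is bounded by a periodic function of bounded mean. Also $\int|y|\,|E^v_y\phi|\,dy\le C$. By (5) and (7), removing the shift $\sqrt h\,y$ and replacing the Riemann sum by an integral thus costs $O(\sqrt{h/T})$ in $L^1$. Finally, $h/T\le r_2$ and $\gamma_j\le C\varepsilon j+o(1)$, because $\varepsilon\log(1/r_2)\to0$.

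For (ii), we have $\varpi\le C$ on $[h_0,1]$ and $\gamma_j\le CT$. Poisson summation gives $|\Pi_T-1|\le Cr_1$. Therefore $|\tilde\zeta_I-h\bar\phi(v_{t-T})|\le Ch\sqrt T$. The intervals starting before $2T$ contribute $O(T)$ in $L^2$, by the first paragraph. We conclude by (14), since $\bar\phi$ is Lipschitz and $\|v_u-v_{u'}\|_2\le C|u-u'|^{1/2}$. □

**Lemma 3 (Distance to the corners).** *If $\alpha_2\ge n^{-1/2}$ and $0<\eta<1$, then*
$$\mathbb P\Big(\inf_{h_0\le s\le1}\operatorname{dist}(X_s,\mathbb G)\le\eta\Big)\le\frac C{\varepsilon\log(1/\eta)}.$$

**Proof.** Let $\mathcal O$ be the time spent within distance $\eta$ of $\mathbb G$ during $[h_0,2]$. By (5) and (7), $\mathbb E\mathcal O\le C\eta^2/\varepsilon$.

Let $t\le1$ be the first time in $[h_0,1]$ at which $X$ is within distance $\eta$ of some corner $z$. By (6), there is a constant $u_0>0$ such that, when this time exists,
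$$\mathbb P(|X_{t+u}-z|\le\eta\mid\mathcal F_t)\ge\eta^2/(Cu),\qquad \eta^2\le u\le u_0.$$
For $\eta\le u_0$, this gives $\mathbb E[\mathcal O\mid\mathcal F_t]\ge\eta^2\log(1/\eta)/C$, and the claim follows. For $\eta>u_0$ it is trivial after enlarging $C$. □

*4.4.2. End of the proof*

Take $[s_0,s_1]=[h_0,1]$ and put $S=\sum_jS_j$. On $\{B_n>0\}$,
$$\psi(\hat\rho_n)-\psi(\bar\rho_n)=S/B_n.$$
Let $L^*=L\wedge\varepsilon^{-1}$, so that $\delta_n=\sqrt{\varepsilon/L^*}$.

*The denominator.* Apply Lemma 2(i) to $\phi(x,y)=1_{O(x)}(y)$, for which $\bar\phi=\sigma^1\sigma^2m(\rho)$. Fix $\eta\in(0,1)$ and keep only the first $k=L\wedge\lceil\eta/\varepsilon\rceil$ scales of $B_n$. Their average differs from $\Lambda_1(\bar\phi)$ by at most $C\sqrt\eta+o(1)$ in $L^1$. Since $k\ge\eta L^*$ and $\eta$ is arbitrary, $L^*/B_n$ is asymptotically tight on $\{\ell_1>0\}$.

*The numerator.* Fix $M\ge1$ and let $k=\lceil M/\varepsilon\rceil$. If $L\le k$, Proposition 1 gives $\mathbb E|S|\le C\sqrt{M\varepsilon L^*}$.

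If $L>k$, then $\alpha_2\ge n^{-1/2}$. An eighth moment bound shows that, with probability $1-o(1)$, the oscillation of $X$ on every interval of the $h_k$-grid is at most $h_k^{1/4}\le2^{-k/4}$. On this event, a nonzero term at a scale $j\ge k$ forces $X$ to come within distance $2^{1-k/4}$ of a corner. Indeed, both coordinates must meet their grids during the same interval. By Lemma 3, this has probability at most $C/M$ for large $n$. So, with probability at least $1-C/M-o(1)$, we have $S=\sum_{j<k}S_j$. This sum has $L^1$ norm at most $C\sqrt{M\varepsilon L^*}$.

Thus $S=O_{\mathbb P}(\sqrt{\varepsilon L^*})$ and $S/B_n=O_{\mathbb P}(\delta_n)$. Since $|\bar\rho_n|\le1-1/K$ and $\delta_n\to0$, we may apply $\psi^{-1}$. Under B1, all the estimates are uniform over $\mathcal C(K)$. □

### 4.5. Proof of Theorem 2

*4.5.1. An energy inequality*

In this section, $X$ is $d$-dimensional, $X_0$ is uniform on $[0,1]^d$, and $X$ has independent centred Gaussian increments. Its instantaneous covariance $\Sigma_t$ is deterministic, piecewise constant, and stays in a small neighbourhood of $\Sigma$. Let $\mathcal L_t$ be its generator and $t_k=k/n$. Constants depend only on $\Sigma$.

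For $i=1,2$, write $d_i(x)=d_i(x_i)$ and put
$$s_i(x)=(\alpha_i/\pi)^2\sin^2(\pi x_i/\alpha_i),$$
with $s_i=0$ if $\alpha_i=0$. Then $4d_i^2/\pi^2\le s_i\le d_i^2$. Define
$$\kappa=s_1+s_2+\frac1n,\qquad \mathcal I=\int_0^1\frac{dt}{\kappa(X_t)}.$$

Let $F_0$ be a $[0,1]$-valued function of the data, viewed as a function of $(X_{t_0},\dots,X_{t_n})$. Let $F$ be its convolution, in the last $n$ arguments, with a smooth product kernel of radius $\xi\le n^{-1/2}$. Then $\mathbb EF\to\mathbb EF_0$ as $\xi\to0$. For $i=1,2$, the derivative of $F$ in the $i$th coordinate of $X_{t_k}$ is bounded by $C/\xi$ and vanishes if $d_i(X_{t_k})>\xi$.

For $\eta\ge0$, put $V=\eta/\kappa$ and $\chi_t=\exp(-\int_0^tV(X_s)ds)$. For $t_k\le t<t_{k+1}$, let $u(t,x)$ be the expectation of $F\exp(-\int_t^1V(X_s)ds)$ when $X_{t_0},\dots,X_{t_k}$ are frozen and the path restarts from $x$ at time $t$. Set $u(1,\cdot)=F$, which is constant in $x$.

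The function $u$ is smooth in $x$ with bounded derivatives. Between observation times, $\partial_tu+\mathcal L_tu=Vu$. The process $u(t,X_t)$ is continuous. With $u_i=\partial_iu$, the process $u_i(t,X_t)$ can jump only at the times $t_k$. Such a jump is at most $C/\xi$, and it vanishes unless $d_i(X_{t_k})\le\xi$.

For $t_k\le t<t_{k+1}$, introduce the weight
$$e_i(t,x)=\big(\sqrt{s_i(x)}-n^{-1/2}\big)_+^2+(t_{k+1}-t).$$

**Lemma 4.** *For $i=1,2$, uniformly in $n$, the ticks, $F$, $\xi$ and $\eta$,*
$$\mathbb E\int_0^1\chi|\nabla u|^2dt+\mathbb E\big[e_iu_i^2(0,X_0)\big]+\mathbb E\int_0^1\chi\,e_i|\nabla u_i|^2dt\le C.$$

**Proof.** The process $\chi u^2$ lies in $[0,1]$ and has drift $\chi(|\nabla u|^2_{\Sigma_t}+Vu^2)$. Hence
$$\mathbb E\int_0^1\chi(|\nabla u|^2+Vu^2)\,dt\le C.$$

Differentiating the equation gives $\partial_tu_i+\mathcal L_tu_i=Vu_i+u\,\partial_iV$. The weight $e_i$ is $C^{1,1}$ in $x_i$, so Itô's formula applies. The drift of $\chi e_iu_i^2$ is $\chi$ times
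$$e_i|\nabla u_i|^2_{\Sigma_t}+Ve_iu_i^2+2e_iu\,u_i\,\partial_iV+u_i^2(\partial_t+\mathcal L_t)e_i+2u_i\langle\nabla u_i,\nabla e_i\rangle_{\Sigma_t}.$$
We have
$$(\partial_t+\mathcal L_t)e_i\ge-C,\qquad |\nabla e_i|^2\le4e_i,\qquad e_i\le\kappa,\qquad |\nabla V|\le2V\kappa^{-1/2}.$$
In particular, $|2e_iu\,u_i\,\partial_iV|\le Ve_iu_i^2+4Vu^2$. The drift is therefore at least
$$\chi\big(\tfrac12e_i|\nabla u_i|^2_{\Sigma_t}-Cu_i^2-4Vu^2\big).$$

If $u_i$ jumps at $t_k$, then $d_i\le n^{-1/2}$, so the left limit of $e_i$ is zero. If it does not jump, the weight can only increase at $t_k$. Thus $\chi e_iu_i^2$ has no downward jump. Its left limit at time $1$ is zero, because $u_i(1,\cdot)=0$. Taking expectations and using the first inequality finishes the proof. □

Now let $\Sigma_t$ depend smoothly on a parameter $\theta$. Apply Itô's formula under $\theta'$ to the process $\chi u$ constructed for $\theta$. Divide by $\theta'-\theta$ and let $\theta'\to\theta$. Since $\nabla^2u$ is bounded and continuous in the spatial arguments, we get
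$$\frac d{d\theta}\mathbb E[F\chi_1]=\frac12\,\mathbb E\int_0^1\chi_t\,\dot\Sigma_t:\nabla^2u(t,X_t)\,dt. \tag{15}$$

*4.5.2. The correlation*

Take $\Sigma_t=\Sigma[2\theta]$ on the first half of each sampling interval and $\Sigma_t=\Sigma$ on the second half. The data then have the law $P^n_{\Sigma[\theta]}$.

Only the first halves contribute to (15), and there $\kappa\le C(e_1+e_2)$. The derivative involved is $\partial_1\partial_2u$, which is a component of both $\nabla u_1$ and $\nabla u_2$. By the Cauchy–Schwarz inequality and Lemma 4,
$$\Big|\frac d{d\theta}\mathbb E[F\chi_1]\Big|\le C\Big(\mathbb E\int_0^1\frac{\chi_t}{\kappa(X_t)}dt\Big)^{1/2}\le C\eta^{-1/2}.$$
The last step uses $\int_0^1\chi_tV(X_t)\,dt\le1$. Integrate in $\theta$, let $\xi\to0$, and take the supremum over $F_0$. We obtain
$$\|P^n_{\Sigma[\theta]}-P^n_\Sigma\|_{TV}\le C|\theta|\eta^{-1/2}+\mathbb E_0(1-e^{-\eta\mathcal I})+\mathbb E_\theta(1-e^{-\eta\mathcal I}). \tag{16}$$

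It remains to bound $\mathcal I$. At all times, the law of $(X^1_t,X^2_t)$ modulo $\mathbb G$ is at most four times the uniform law. Integrating first over $d_1$ and then over $d_2$, we find, for $y>0$,
$$\mathbb E\frac1{d_1^2+d_2^2+y^2}\le\frac{C\log(e+\alpha_2/y)}{(\alpha_1\vee y)(\alpha_2\vee y)}.$$
With $y=n^{-1/2}$, this gives $\mathbb E\mathcal I\le CL/\varepsilon$. If $L\le1/\varepsilon$, the bound equals $C\delta_n^{-2}$.

If $L>1/\varepsilon$, then $\alpha_2\ge n^{-1/2}$ and $\delta_n=\varepsilon$. The proof of Lemma 3 applies to the present process on the whole of $[0,1]$, because its transitions are Gaussian and its initial law is as just described. Let $M\ge1$ and $y=\exp(-\sqrt M/\varepsilon)$. Outside an event of probability $CM^{-1/2}$, the path stays at distance at least $y$ from $\mathbb G$. In that case
$$\mathcal I\le C\int_0^1\frac{dt}{d_1^2+d_2^2+y^2},$$
and the right side has mean at most $C\sqrt M\varepsilon^{-2}$.

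In both cases, $\mathbb P(\mathcal I>M\delta_n^{-2})\le CM^{-1/2}$. Take $\eta=M^{-3/2}\delta_n^2$ in (16). Its right side is at most
$$CM^{3/4}|\theta|/\delta_n+CM^{-1/2}.$$
Choosing $M$ large and then $c$ small proves (i).

*4.5.3. The volatilities*

If $\alpha_i<8n^{-1/2}$, the Kullback–Leibler bound for the unrounded Gaussian sample gives a distance at most $C|\theta|\sqrt n$, which is enough.

Otherwise, take $\Sigma_t=\Sigma_i[\theta]$ and $\eta=0$. Formula (15) becomes
$$\frac d{d\theta}\mathbb EF=\mathbb E\int_0^1(\Sigma_t\nabla u_i)_i\,dt.$$
Choose a smooth $\alpha_i$-periodic function $f$ with $f(y)=y$ for $|y|\le\alpha_i/4$, $|f'|\le C$ and $|f''|\le C/\alpha_i$. On the support of $1-f'$, we have $e_i\ge\alpha_i^2/C$. Lemma 4 gives
$$\Big|\mathbb E\int_0^1(1-f'(X^i_t))(\Sigma_t\nabla u_i)_i\,dt\Big|\le C/\alpha_i.$$

The drift of $f(X^i_t)u_i(t,X_t)$ is $f'(\Sigma_t\nabla u_i)_i+\frac12(\Sigma_t)_{ii}f''u_i$. By Lemma 4, the second term contributes $O(1/\alpha_i)$. The initial value contributes $O(1)$, because $f^2\le Ce_i(0,\cdot)$. The terminal value is zero.

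A jump occurs only when $d_i\le\xi$, and its size is then at most $\xi\cdot C/\xi$. All the jumps together contribute $O(n\xi/\alpha_i)$. Hence
$$\Big|\frac d{d\theta}\mathbb EF\Big|\le\frac{C(1+n\xi)}{\alpha_i}.$$
Integrating in $\theta$ and letting $\xi\to0$ proves (ii). □

### 4.6. Proof of Theorem 3

Here $r_1^2/2\le h\le r_1^2$. Let $G_0(x,v)$ be the $E^v_x$-expectation of the product of the two rounded increments over $[0,h]$, minus $hc_{12}(v)$. This function is periodic, and it has mean zero by (8). Together with its first two $v$-derivatives, it is bounded by $Ch$.

Since $h\ge\alpha_i^2/2$, its Fourier series gives $|\partial_v^lP^v_{kh}G_0|\le Che^{-k/C}$ for $l\le2$. So $G=\sum_{k\ge0}P^v_{kh}G_0$ satisfies $|\partial_v^lG|\le Ch$ and $G-P^v_hG=G_0$. For $I=[(k-1)h,kh]$, set
$$\eta_k=\Delta_IY^1\Delta_IY^2-hc_{12}(v_{kh})+G(X_{kh},v_{kh})-G(X_{(k-1)h},v_{(k-1)h}).$$
With frozen coefficients, its conditional mean is zero. Lemma 1, with $\phi^*=C(h+|y-x|^2)$, gives
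$$|\mathbb E[\eta_k\mid\mathcal F_{(k-1)h}]|\le Ch^{3/2},\qquad \mathbb E\eta_k^2\le Ch^2.$$
Hence $\mathbb E|\sum_k\eta_k|\le C\sqrt h$. The terms in $G$ telescope to $O(h)$. The Riemann sum $h\sum_kc_{12}(v_{kh})$ differs from the integral by $O(\sqrt h)$ in $L^1$. □

### 4.7. Proof of Theorem 4

Write $r=r_2$. Then $H\asymp r^{3/4}$, $L\le C\log(1/r)$ and, for large $n$, $\delta_n=\sqrt{\varepsilon/L}$. In this proof, $[t_k,t_{k+1}]$ denotes the $k$th block. Let $B^{(k)}(t)$ be the part of $B_n$ coming from intervals in $[t_k,t]$, and put $B^{(k)}=B^{(k)}(t_{k+1})$. Let $b_k$ be the value of $\sigma^1\sigma^2m(\rho)$ at $t_k$.

Take $T$ as in Lemma 2(ii), so that $T/H^2\to0$. By that lemma and Chebyshev's inequality, with probability tending to one, $B^{(k)}\ge LH/C$ for all $k$. We work on this event. The lemma also gives
$$\|B^{(k)}(t)/L-(t-t_k)b_k\|_2\le CH^{3/2}.$$

Let $\bar\rho^{(k)}$ be the weighted average for the block. Summation by parts shows that
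$$\psi(\bar\rho^{(k)})-\frac1{H_k}\int_{t_k}^{t_{k+1}}\psi(\rho_t)\,dt=\int_{t_k}^{t_{k+1}}(\psi\circ\rho)'(t)\Big(\frac{t-t_k}{H_k}-\frac{B^{(k)}(t)}{B^{(k)}}\Big)dt.$$
This is $O(H^{3/2})$ in $L^1$. As $\rho$ varies by $O(H)$ on a block, we get
$$\sum_kH_k\bar\rho^{(k)}-\int_0^1\rho_t\,dt=O_{\mathbb P}(r^{9/8})=o_{\mathbb P}(\delta_n).$$

Apply Proposition 1 on each block, starting at $h_0$ for the first one, and sum over the scales. We obtain
$$z_k:=\psi(\hat\rho^{(k)})-\psi(\bar\rho^{(k)})=\frac{M^{(k)}+R^{(k)}}{B^{(k)}},\qquad \mathbb E(M^{(k)})^2\le C\varepsilon LH,\qquad \mathbb E|R^{(k)}|\le CrH.$$
Since $|z_k|\le2$, Taylor's formula gives
$$\hat\rho^{(k)}-\bar\rho^{(k)}=\frac{z_k}{\psi'(\rho_{t_k})}+O(H^2+z_k^2),\qquad z_k^2\le C\Big(\frac{M^{(k)}}{LH}\Big)^2+C\frac{|R^{(k)}|}{LH}.$$
Consequently, $\sum_kH_k(\hat\rho^{(k)}-\bar\rho^{(k)})$ equals
$$\sum_k\frac{M^{(k)}}{Lb_k\psi'(\rho_{t_k})}+O\Big(H^2+\sum_k\Big[\frac{|R^{(k)}|}L+\frac{|M^{(k)}|}L\Big|\frac{B^{(k)}}{LH_k}-b_k\Big|+\frac{(M^{(k)})^2}{L^2H}\Big]\Big).$$
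The first sum is a martingale with $L^2$ norm $O(\delta_n)$. The three sums in the remainder have means $O(r/L)$, $O(\delta_n)$ and $O(r^{5/4}/L)$. □

### 4.8. Proof of Theorem 5

*4.8.1. The variance function*

Let $\Gamma_\infty$ be $\Gamma$ with the sum taken over all $k\ge0$. Its gradient satisfies (11). For $h>0$ and $\underline s=h\lfloor s/h\rfloor$, put
$$\mathsf D^h_s=h^{-1/2}\,\nabla\Gamma_\infty\Big(\frac{\underline s+h-s}h,\frac{Z_{\underline s}}{\sqrt h},\frac{Z_s}{\sqrt h},v\Big).$$
For $i\ge0$, let
$$w_i(v)=\int_{\mathbb R^2}E^v_x\int_0^1(\mathsf D^{2^{-i}}_s)^\top c(v)\,\mathsf D^1_s\,ds\,dx.$$
The computation of Section 4.3.3, for a single corner, shows that $w_i$ is continuous and $|w_i|\le C2^{-i/4}$. Dilating the axes gives $w_i(v)=\sigma^1\sigma^2w_i(1,1,\rho)$. We define
$$w(\rho)=w_0(1,1,\rho)+2\sum_{i\ge1}w_i(1,1,\rho). \tag{17}$$

*4.8.2. Convergence of the bracket*

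Let $M=\sum_jM_j$, viewed as a continuous martingale in time. Since $L\to\infty$, we have $r_i=\alpha_i$ for large $n$. We show that, for each $t$,
$$(\varepsilon L)^{-1}\langle M\rangle_t\longrightarrow\int_0^t\sigma^1_s\sigma^2_s\,w(\rho_s)\,d\ell_s\quad\text{in probability.} \tag{18}$$

Fix a large integer $R$. Define $D^R_j$ by keeping only the terms $k\le R$ in $\nabla\Gamma$ and multiplying by the indicator of $\{|x|\le R,\ |x'|\le R,\ \tau\ge1/R\}$. By the proof of (11), the discarded part is at most the right side of (11) multiplied by
$$R^{-1/4}+1_{\{|x|>R/2\}}+2|x-x'|/R+1_{\{\tau<1/R\}}.$$
Repeat the computation of Section 4.3.3 with $j=k$. For the second summand, apply (13) in one coordinate to $f(y)=\omega(|y|\vee(R/4))$, whose $L^1$ and $L^2$ norms tend to zero. For the fourth, use the integrability of $\tau^{-3/4}$. This yields
$$\sup_{n,j}\ \varepsilon^{-1}\,\mathbb E\int|D_j-D_j^R|^2ds\longrightarrow0\qquad\text{as }R\to\infty.$$

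Now fix $i\ge0$ and let $j=k+i$. Except for a bounded number of values of $k$, we have $R\sqrt{h_k}<\alpha_2/2$. Then only one corner, the same for both, can contribute to $D_j^R(s)$ and $D_k^R(s)$. Therefore
$$\varepsilon^{-1}\int_0^t(D_j^R)^\top c(v_s)D_k^R\,ds=\int_0^1\sum_{I\in\mathcal D_k,\ I\subset[0,t]}\zeta_I(\phi_u)\,du+o(1)\quad\text{in }L^1.$$
Here $u$ is the relative position of $s$ in $I$, and the $o(1)$ accounts for an end interval of length $O(Rh_k)$. The function $\phi_u$ depends on $v_s$ and on the positions at $s$ and at the two times $\underline s$. Uniformly in $u$, it has bounded support in the positions and is bounded together with two $v$-derivatives.

Lemma 2(i) applies uniformly in $k$, because $\varepsilon L\to0$. The last display thus converges to $\int_0^tw_i^R(v_s)\,d\ell_s$, where $w_i^R=\int_0^1\bar\phi_u\,du$ is the truncated version of $w_i$. By (11) and dominated convergence, $w_i^R\to w_i$ uniformly as $R\to\infty$.

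Average over $k$ and then let $R\to\infty$. By (9), the pairs with $|j-k|>i_0$ contribute at most $C2^{-i_0/4}$ to the mean of $(\varepsilon L)^{-1}\langle M\rangle_t$ in absolute value. Letting $i_0\to\infty$ proves (18).

*4.8.3. End of the proof*

By (9), $\mathbb E|\langle M,W^i\rangle_t|\le Cr_2=o(\sqrt{\varepsilon L})$. Also, $M$ is orthogonal to every martingale orthogonal to $W$.

We use Jacod's theorem [7, Theorem 2.1] in the following form. Suppose that a sequence of continuous local martingales has brackets converging in probability to a continuous process. Suppose also that its brackets with $W$, and with every bounded martingale orthogonal to $W$, tend to zero in probability. Then the sequence converges stably to a conditionally centred Gaussian martingale with the limiting bracket.

This applies to $M/\sqrt{\varepsilon L}$. Proposition 1 gives $S-M=o_{\mathbb P}(\sqrt{\varepsilon L})$, and Lemma 2(i) gives
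$$B_n/L\longrightarrow\int_0^1\sigma^1_t\sigma^2_t\,m(\rho_t)\,d\ell_t\quad\text{in probability.}$$
The first assertion follows. The second follows from the delta method once we know that $w>0$.

By (18), $w\ge0$. Suppose that $w(\rho)=0$. Take $\alpha_1=\alpha_2=n^{-1/4}$ and Brownian models with unit volatilities and correlations $\rho_n\to\rho$. Under B1, all the preceding estimates are uniform over $\mathcal C(K)$. By the continuity of $w$, they give $\hat\rho_n-\rho_n=o_{\mathbb P}(\delta_n)$. Applied to $\rho_n=\rho$ and to $\rho_n=\rho+c\delta_n$, this contradicts Theorem 2(i). □
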